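\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\Le}{\mathcal{L}^2}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\md}{\,\mathrm{d}}

\begin{document}
\title{Cracks and folds in ultrathin brittle plates:\\ a bending theory derived from an atomistic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
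\maketitle

\begin{abstract}
We pass from a lattice model for a plate with a fixed number of atomic layers to a nonlinear bending theory with cracks and folds. Nothing is assumed about the geometry of the cracks, and limit states need no regularity beyond finite energy. Along subsequences, the $\Gamma$-limit is the Kirchhoff energy plus an integral over the crack and fold lines, with densities given by a cell formula. The isometry constraint rules out the usual cut-off arguments. We replace them by a gluing lemma: a slightly bent sheet can be made exactly flat by a branching system of slits of small total length. The theory covers truncated Lennard-Jones potentials. For a plate with one reinforced layer we compute the limit. There a fold is cheaper than a crack exactly when its direction is rational.
\end{abstract}

\section{Introduction}

Crystalline films that are a few atoms thick sustain large bending deformations, and under load they tear or crease. Their stiffness and toughness depend on the individual atomic layers, so a continuum description should come from the interatomic forces. This requires three limit processes at once: a reduction of dimension, a passage from a lattice to a continuum, and the formation of sharp cracks.

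Schmidt and Zeman \cite{SZ} carried out this programme for rods. Their limit is a bending and torsion energy plus a finite sum of crack and kink energies. They point to plates as a much harder problem, for two reasons: cracks and kinks form complicated patterns, and the isometry constraint creates geometric obstructions. In this article we derive the theory for plates.

Without fracture, the bending theory of plates was obtained from three-dimensional elasticity in \cite{FJM} and from atomistic models in \cite{S06}; see \cite{BS} for the von K\'arm\'an regime. Starting from continuum fracture models, brittle membranes were derived in \cite{BF}, linearly elastic plates in \cite{BH,AT}, and planar beams in \cite{S17}. The closest results are the Blake--Zisserman--Kirchhoff theories of Santilli and Schmidt \cite{SaS} and of Friedrich, Kreutz and Zemas \cite{FKZ}. They concern continuum plates with soft inclusions or voids, whose shape is restricted or whose curvature is penalized. In those models a fold requires a cut through the whole thickness. In an atomistic plate a fold can preserve a positive fraction of the bonds that cross it, so its energy is decided by microstructure.

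Our main result, Theorem \ref{thm:main}, identifies the $\Gamma$-limit for a general class of cell energies, in the scaling of \cite{SZ}. It is finite on isometric immersions $y$ with cracks and folds. With $R=(\partial_1y|\partial_2y|\partial_1y\times\partial_2y)$, it reads
\begin{equation}\label{eq:lim}
E_{\lim}(y)=\frac12\int_\omega Q^{\rm rel}(\II)\md x+\int_{J_y}\ph_{\rm cr}(n)\md\Ha+\int_{J_R\setminus J_y}\ph_{\rm fold}\bigl((R^-)^\top R^+,n\bigr)\md\Ha .
\end{equation}
\begin{enumerate}
\item The bulk term is the bending energy of an ultrathin plate, as in \cite{S06}.
\item The crack term depends only on the normal $n$ of the crack.
\item The fold term depends on the direction and the angle of the fold. It does not depend on the curvature of the fold or of the adjacent faces.
\end{enumerate}
As is usual for integral representation results of this generality, one may have to pass to a subsequence, on which the surface densities may depend.

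In Theorem \ref{thm:explicit} we evaluate \eqref{eq:lim} for a plate with a reinforced middle layer. There the whole sequence converges, and
\[
\ph_{\rm fold}=\ph_{\rm cr}-\gamma/|\xi|
\]
if the fold is parallel to a primitive lattice vector $\xi$, whereas $\ph_{\rm fold}=\ph_{\rm cr}$ in irrational directions. So the surface density can be discontinuous on a dense set of directions.

The main difficulty is to show that the limit is an integral at all. For this one has to transplant a microstructure from one deformation into another. A cut-off function does not work, since interpolating between two isometries stretches the sheet, and the energy then diverges. Cutting along the whole seam does not work either, since it costs as much as the crack that we want to measure. Proposition \ref{prop:flat} shows that it suffices to cut a small fraction of the seam. We slit the sheet into very narrow fingers, each of which is almost rigid. A short isometric joint moves each finger into the same rigid position as its neighbour, and the slit between the two ends there. Repeating this on all dyadic scales leaves one flat piece. The joints consume some length, which we recover by translating the transplanted fold. The argument needs no rigidity estimate in $SBV$ and no density theorem for isometries.

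Several ingredients are borrowed. Dyadic refinement towards a boundary goes back to Kohn and M\"uller \cite{KM}. Comparing lengths along well-chosen segments is an idea used in \cite{CS,CCF}. We also use the blow-up method \cite{FM,BFLM} and discretization on randomly shifted grids \cite{Ch}.

Section 2 describes the model, Section 3 proves compactness, and Section 4 states the main result. Section 5 contains the gluing construction. The lower and upper bounds follow in Sections 6 and 7. Sections 8 and 9 give examples and explicit formulas, and Section 10 lists open questions.

\medskip\noindent\textbf{Notation.} We identify $\R^2$ with $\R^2\times\{0\}$ and write $z'$ for the horizontal part of $z\in\R^3$. Rigid motions preserve orientation, and $T_b$ is the translation by $b$. For $n\in S^1$ we put $\tau=(n_2,-n_1)$ and $|n|_1=|n_1|+|n_2|$. The dilate of a square $S$ about its centre by the factor $t$ is $tS$. The constants $C$ and $c$ depend only on the model.

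\section{Model assumptions and preliminaries}

\subsection{Atomic lattice and local rigid motions}
Fix $m\in\N$. For $k\in\N$ let $\e=1/k$ and
\[
H=\{-\tfrac m2,-\tfrac m2+1,\dots,\tfrac m2\},\qquad \Lambda_k=\e(\Z^2\times H),\qquad Z=\{-\tfrac12,\tfrac12\}^2\times H .
\]
A \emph{cell} is a closed square $c$ of the grid $\e\Z^2$, with centre $x_c$. Its atoms are the points $x_c+\e z$, $z\in Z$, so they extend through the whole thickness. For a deformation $y\colon\Lambda_k\to\R^3$ we set $\vec y_c=(ky(x_c+\e z))_{z\in Z}$.

For $p\in(\R^3)^Z$ let $D(p)$ be the distance from $p$ to the rigid configurations $(Rz+b)_{z\in Z}$, where $R\in\mathrm{SO}(3)$ and $b\in\R^3$. Put $D_c=D(\vec y_c)$. Let $\rho_c$ be a rigid motion that attains this distance, so that $|y-\rho_c|\le\e D_c$ at the atoms of $c$, and let $R_c=\nabla\rho_c$. Two cells with a common side share four non-collinear atoms. Hence, for such cells,
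\begin{equation}\label{eq:nb}
|R_c-R_{\tilde c}|+k\sup_c|\rho_c-\rho_{\tilde c}|\le C(D_c+D_{\tilde c}).
\end{equation}
Define $\bar y=\rho_c$ and $\bar R=R_c$ on $c$. We write $y_k\to y$ in an open set if $\bar y_k\to y$ in measure there.

\subsection{Energy}
Let $W^{(k)}\colon(\R^3)^Z\to[0,\infty]$ be cell energies. They include the contributions of the upper and lower surfaces. For a bounded open set $\omega\subset\R^2$ let $\omega_k=\{x\in\omega;\ \mathrm{dist}(x,\partial\omega)>3\e\}$ and
\[
E_k(y,A)=\sum_{x_c\in A}W^{(k)}(\vec y_c),\qquad \cE_k(y)=E_k(y,\omega_k).
\]
The \emph{energy measure} of $y$ is $\sum_{x_c\in\omega_k}W^{(k)}(\vec y_c)\delta_{x_c}$. We make the following assumptions.
\begin{enumerate}
\item[(W1)] Frame indifference: $W^{(k)}$ is invariant under rigid motions.
\item[(W2)] Elastic regime: there are $c_0\in(0,1]$ and a function $W_0$, which vanishes on the rigid configurations and is $C^2$ near them, such that $W^{(k)}(p)=W_0(p)$ if $D(p)^2\le c_0/k$.
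\item[(W3)] Non-degeneracy: $W^{(k)}\ge c\min\{D^2,1/k\}$.
\item[(W4)] Symmetry: $W_0(Pp(P\,\cdot))=W_0(p)$ for $P=\mathrm{diag}(1,1,-1)$.
\item[(W5)] Decay: for every $\delta>0$ there is $M$ such that the following holds for large $k$. Suppose that $q$ arises from $p$ by moving a group of atoms rigidly, and that this group has distance at least $M$ from the other atoms before and after the move. Then $W^{(k)}(q)\le W^{(k)}(p)+\delta/k$.
\item[(W6)] Bounded binding energy: there is $M_0$ such that $W^{(k)}(q)\le W^{(k)}(p)+C/k$ whenever $q$ arises from $p$ by moving one atom to a distance at least $M_0$ from all the others.
\end{enumerate}
Conditions (W1)--(W3) express the scaling of \cite{SZ}. Bending strains each of about $k^2$ cells by $1/k$, and a crack breaks about $k$ cells, so both have energy of order one. By (W4), the two faces of the plate have the same elastic response. Conditions (W5) and (W6) replace the long-range assumptions of \cite{SZ} and allow unbounded repulsion.

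A cell is \emph{intact} if $D_c^2\le c_0\e$, and \emph{broken} otherwise. We often use the comparison energy
\[
F_k(y,A)=\sum_{x_c\in A}\min\{D_c^2,\e\}\le CE_k(y,A).
\]
At most $CkF_k(y,A)$ broken cells have their centre in $A$. For large $k$, an intact cell has energy at most $CD_c^2$.

\begin{lemma}\label{lem:dis}
Given finitely many cells, one can move their atoms so that each of them has energy at most $C\e$, while the energy of each cell touching one of them grows by at most $C\e$.
\end{lemma}
\begin{proof}
Move the atoms one at a time, each far away from all atoms that share a cell with it, and apply (W6). If all atoms of a cell have been moved, then its final state can also be reached from a distant rigid configuration by $\#Z$ such moves.
\end{proof}
We call this operation \emph{dissolving} the cells. If we dissolve the broken cells of a family, then the family costs at most $C$ times its $F_k$-energy, including the effect on its neighbours.

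\subsection{Isometries with cracks and folds}
We refer to \cite{AFP} for the spaces $SBV$ and $GSBV$. Let $\cA$ be the class of $y\in GSBV(\omega;\R^3)$ such that
\[
R=(\partial_1y|\partial_2y|\nu)\in SBV(\omega;\mathrm{SO}(3)),\qquad \nabla R\in L^2,\qquad \Ha(J)<\infty .
\]
Here $\nu=\partial_1y\times\partial_2y$ and $J=J_y\cup J_R$, and all derivatives are approximate ones. At $\Ha$-almost every point of $J$ there are a normal $n$ and one-sided limits $y^\pm\in\R^3$ and $R^\pm$. For the finiteness of $y^\pm$ see \cite[Theorem~5.2]{DM13}.

By \cite[Theorem~3.1]{CGP}, every $u\in SBV$ with bounded $\nabla u$ satisfies $|\mathrm{curl}\,\nabla u|\le C\|\nabla u\|_\infty\Ha\mres J_u$. Apply this to truncations of the components of $y$. It follows that $\partial_j(Re_i)$ is symmetric in $i,j\in\{1,2\}$, and that
\begin{equation}\label{eq:had}
R^+\tau=R^-\tau\quad\Ha\text{-a.e. on }J_R\setminus J_y .
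\end{equation}
Since $R^\top\partial_jR$ is skew, the second fundamental form $\II_{ij}=\nu\cdot\partial_j(Re_i)$ satisfies
\begin{equation}\label{eq:gauss}
R^\top\partial_j(Re_i)=\II_{ij}e_3,\qquad R^\top\partial_j\nu=-\II e_j .
\end{equation}

\section{Compactness}

For a symmetric $2\times2$ matrix $A$ define $G_A\in(\R^3)^Z$ by
\[
G_A(z)=-z_3Az'+A_{12}z_1z_2e_3 .
\]
Call a cell \emph{sound} if all cells within two steps of it are intact and have their centres in $\omega_k$. The \emph{strain} $G_k$ of $y_k$ is zero off the sound cells. On a sound cell $c$ it is defined by
\[
y_k(x_c+\e z)=\rho_c\bigl(x_c+\e z+\e^2G_k(z)\bigr).
\]
Thus $|G_k|=kD_c$ there, and $\|G_k\|_{L^2}^2\le C\cE_k(y_k)$.

\begin{thm}\label{thm:comp}
Suppose that $\sup_k\cE_k(y_k)<\infty$ and that $(\bar y_k)$ is bounded in measure on $\omega$. Then, along a subsequence:
\begin{enumerate}
\item[(i)] $y_k\to y\in\cA$, $\bar R_k\to R$ in measure, and $\Ha(J)\le C\liminf\cE_k(y_k)$;
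\item[(ii)] $G_k\rightharpoonup G$ in $L^2$, where $G(z)=G_{\II}(z)+Bz'+a(z_3)$ for some fields $B\colon\omega\to\R^{3\times2}$ and $a\colon\omega\to(\R^3)^H$.
\end{enumerate}
\end{thm}
\begin{proof}
In any $U\Subset\omega$, at most $Ck\,\cE_k(y_k)$ cells fail to be sound when $k$ is large. Let $f_k$ be uniformly bounded functions on the vertices of the sound cells. Suppose that their squared differences along the sides of these cells have a bounded sum. Interpolate $f_k$ bilinearly on sound cells and by zero elsewhere. The interpolants have gradients bounded in $L^2$, and their jump sets in $U$ have length at most $C\cE_k(y_k)$. By Ambrosio's theorem \cite[Theorems~4.7 and~4.8]{AFP}, a subsequence converges in $L^1$ to some $f\in SBV(\omega)$. Moreover, the gradients converge weakly and $\Ha(J_f)\le C\liminf\cE_k(y_k)$.

By \eqref{eq:nb} this applies to the function that assigns $R_c$ to the lower left vertex of $c$, which gives $R$. It also applies to smooth truncations of the components of $y_k$ on the lowest layer. The difference quotients of $y_k$ on a sound cell are $R_ce_i+O(D_c)$. Together with boundedness in measure, this yields a limit $y\in GSBV$ with $\partial_iy=Re_i$, and (i) follows.

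Every element of $(\R^3)^Z$ can be written as $a(z_3)+B(z_3)z'+z_1z_2h(z_3)$. Decompose $G_k$ and $G$ in this way. The function $f_k=k(y_k(\cdot,\e s)-y_k(\cdot,\e t))$, where $s,t\in H$, converges to $(s-t)\nu$. The mean gradient of its interpolant on a sound cell is $R_c(B_k(s)-B_k(t))$. Hence $B(s)-B(t)=(s-t)R^\top\nabla\nu$.

Similarly, $f_k=k(y_k(\cdot+\e e_1,\e s)-y_k(\cdot,\e s))$ converges to $Re_1$. Its difference quotient along the left side of $c$ is $R_ch_k(s)$. Hence $h(s)=R^\top\partial_2(Re_1)$, and (ii) follows from \eqref{eq:gauss}.
\end{proof}

\section{Main result}

Let $Q$ be the Hessian of $W_0$ at the identity configuration. It is a nonnegative quadratic form that vanishes on infinitesimal rigid motions. Define
\[
Q^{\rm rel}(A)=\min_{a\colon H\to\R^3}Q(G_A+a).
\]
A minimizer can be chosen to depend linearly on $A$.

For $n\in S^1$, let $g$ be either the translation $T_{e_3}$ or a nontrivial rotation about the axis $\R\tau$. The \emph{model jump} $y_{g,n}$ equals $x$ for $x\cdot n<0$ and $g(x)$ for $x\cdot n>0$. Given an infinite set $K\subset\N$, we define the cell formula on the unit disc $B_1$ by
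\begin{equation}\label{eq:cell}
\ph(g,n)=\frac12\inf\Bigl\{\liminf_{K\ni k\to\infty}E_k(v_k,B_1);\ v_k\to y_{g,n}\text{ in }B_1\Bigr\}.
\end{equation}
We write $\ph_{\rm cr}(n)$ if $g=T_{e_3}$, and $\ph_{\rm fold}(g,n)$ if $g$ is a rotation.

Call $K$ \emph{admissible} if, for all $g$ and $n$, replacing $\liminf$ by $\limsup$ does not change \eqref{eq:cell}. Every infinite set contains an admissible one, by the compactness of $\Gamma$-convergence on separable metric spaces \cite[Theorem~8.5]{DM93}. For admissible $K$, the infimum is attained by a sequence whose energies converge, and every infinite subset of $K$ gives the same $\ph$.

\begin{thm}\label{thm:main}
Assume \textup{(W1)--(W6)}, and let $K$ be admissible. Define $E_{\lim}$ by \eqref{eq:lim} on $\cA$, and by $+\infty$ otherwise. Then, for every bounded open set $\omega\subset\R^2$, the energies $\cE_k$ $\Gamma$-converge to $E_{\lim}$ along $K$. That is, for every measurable $y\colon\omega\to\R^3$:
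\begin{enumerate}
\item[(i)] \textup{(liminf inequality)} if $y_k\to y$, then $E_{\lim}(y)\le\liminf_{k\in K}\cE_k(y_k)$;
\item[(ii)] \textup{(recovery sequence)} there are $y_k\to y$ with $\lim_{k\in K}\cE_k(y_k)=E_{\lim}(y)$.
\end{enumerate}
\end{thm}

\begin{rem}
By \eqref{eq:had}, the fold term is well defined. The function $\ph$ is lower semicontinuous, hence Borel, because $\Gamma$-lower limits are lower semicontinuous. Theorem \ref{thm:comp}(i) gives $\ph\ge c$. Evaluating the model jump on the lattice and dissolving its broken cells gives $\ph\le C$.
\end{rem}
\begin{rem}
Subsequences cannot be avoided under (W1)--(W6), because the toughness may alternate between two values as $k$ varies.
\end{rem}

\section{Gluing along a line}

\subsection{Rigid motions attached to squares}
In a bent sheet, horizontal displacements are quadratic in the slopes. We measure rigid motions accordingly. For a square $S\subset\R^2$ of side $d$, let $\cN_S(\theta)$ be the set of rigid motions $g$ such that
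\[
|\nabla g-I|\le\theta,\qquad |(g(x)-x)_3|\le d\theta,\qquad |(g(x)-x)'|\le d\theta^2\qquad\text{for }x\in S .
\]
We use two properties of these sets.
\begin{enumerate}
\item[(N1)] If $\tilde S\subset tS$, then $\cN_{\tilde S}(\theta)\subset\cN_S(C_t\theta)$.
\item[(N2)] If $g_i\in\cN_S(\theta_i)$ and $\sum\theta_i\le1$, then $g_1^{\pm1}\cdots g_l^{\pm1}\in\cN_S(C\sum\theta_i)$.
\end{enumerate}
The first holds because $g(x)-x$ is affine. The second follows from $g^{-1}(x)-x=-\nabla g^\top(g(x)-x)$ and by summing the identity $fg(x)-f(x)=\nabla f\,(g(x)-x)$ over the partial products.

\begin{lemma}\label{lem:frame}
There is $c_1>0$ with the following property. Let $S$ be a square of side $d\in[2\e,1]$, and suppose that $F:=F_k(y,2S)\le c_1d$. Put $\theta_S^2=F+\e\sqrt F/d$. Then there are a rigid motion $\rho_S$ and a set $S^*\subset S$ with $|S^*|\ge0.99|S|$ such that, on $S^*$,
\begin{equation}\label{eq:frame}
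|\bar R-\nabla\rho_S|\le C\sqrt F,\qquad|\rho_S^{-1}(\bar y)-x|\le Cd\sqrt F,\qquad|(\rho_S^{-1}(\bar y)-x)'|\le Cd\theta_S^2 .
\end{equation}
If two such squares satisfy $|S\cap\tilde S|\ge\frac14\max\{|S|,|\tilde S|\}$, then $\rho_{\tilde S}^{-1}\rho_S\in\cN_S(C(\theta_S+\theta_{\tilde S}))$.
\end{lemma}
\begin{proof}
Consider a segment $[x,\tilde x]\subset S$ that avoids the vertices of the grid. Let $s$ be the sum of $D_c$ over the cells that it meets. By \eqref{eq:nb}, $\bar R$ varies by at most $Cs$ along the segment, and the jumps of $\bar y$ add up to at most $C\e s$. Thus
\[
\bar y(\tilde x)-\bar y(x)=\int_0^1\xi\md t+O(\e s),\qquad \xi(t)=\bar R(x+t(\tilde x-x))(\tilde x-x).
\]
The length of $\xi$ is constant, so $|\int\xi|^2=|\tilde x-x|^2-\int|\xi-\int\xi|^2$. If $c$ is the cell containing $x$, we obtain
\begin{equation}\label{eq:seg}
|\bar y(\tilde x)-\rho_c(\tilde x)|\le Cds,\qquad\bigl||\bar y(\tilde x)-\bar y(x)|-|\tilde x-x|\bigr|\le C(ds^2+\e s).
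\end{equation}

Choose $x$ and $\tilde x$ independently and uniformly in $S$. The segment meets a given cell with probability at most $C\e/d$. So it meets a broken cell with probability at most $CF/d$. It meets at most $Cd/\e$ cells in all, so by the Cauchy--Schwarz inequality the contribution of the remaining segments to the mean of $s^2$ is at most $CF$. Call a pair \emph{good} if $s\le C\sqrt F$. For large $C$ and small $c_1$, the proportion of good pairs is as close to one as we wish.

We can therefore choose points $q_0,q_1,q_2$ near three corners of $S$ that form good pairs with each other and with all points of a set $S^*$ of the required size. Normalize so that $q_0=0$ and the rigid motion of its cell is the identity. Put $u=\bar y-x$. For $x\in S^*\cup\{q_1,q_2\}$, \eqref{eq:seg} gives $|u(x)|\le Cd\sqrt F$ and, after squaring,
\[
(x-q_i)\cdot(u'(x)-u'(q_i))=O(d^2\theta_S^2),\qquad i=0,1,2 .
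\]
Taking $x=q_1,q_2$, we find a skew $2\times2$ matrix $A$ with $u'(q_i)=Aq_i+O(d\theta_S^2)$ and $|A|\le C\sqrt F$. For $x\in S^*$ we then get $q_i\cdot(u'(x)-Ax)=O(d^2\theta_S^2)$ for $i=1,2$. Hence $u'(x)=Ax+O(d\theta_S^2)$, and the rotation $\rho_S=\exp A$ satisfies \eqref{eq:frame}.

For the last claim, compare \eqref{eq:frame} for the two squares on $S^*\cap\tilde S^*$. This set fills a fixed fraction of $S$, so it controls affine functions on $S$.
\end{proof}

\subsection{An isometric joint}
A short strip with free lateral sides can realize any small rigid motion, provided that its far end is pulled back a little.

\begin{lemma}\label{lem:joint}
Let $0<\psi\le1$ and $g\in\cN_{[0,1]^2}(\theta)$. If $C\psi^{-4}\theta^2\le r\le c\psi$, then there is an isometric immersion $u\in C^{1,1}([0,1]\times[0,\psi];\R^3)$ such that
\[
u=\mathrm{id}\ \text{ for }x_2\le\tfrac\psi8,\qquad u=gT_{-re_2}\ \text{ for }x_2\ge\tfrac{7\psi}8,\qquad|\nabla^2u|^2\le Cr\psi^{-3}.
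\]
\end{lemma}
\begin{proof}
Each of the six strips $i\psi/8\le x_2\le(i+1)\psi/8$, $1\le i\le6$, will carry an isometry $u_i$ that is the identity below the strip and a rigid motion $g_i$ above it. We put $u=g_1\cdots g_{i-1}u_i$ on the $i$-th strip. So we have to achieve $g_1\cdots g_6=gT_{-re_2}$.

Let $w=\psi/100$ and $b_\pm=(\pm\sin w,\cos w)$. For $b\in\{e_2,b_+,b_-\}$, take a band of width $w$, normal to $b$, that runs across the strip. Bend it into a cylinder whose cross-section has the unit tangent $\cos\vartheta\,b+\sin\vartheta\,e_3$. We use three profiles $\vartheta$, and one conical deformation.
\begin{enumerate}
\item[(a)] If $\vartheta$ goes linearly from $0$ to $\alpha$, then $g_i\in\cN(C|\alpha|)$. Its linear part is the rotation by $\alpha$ about the direction of the band. The curvature is $|\alpha|/w$.
\item[(b)] If $\vartheta$ is a multiple of a fixed nonnegative bump, then $g_i$ is the translation by $he_3+O(h^2/w)b$. Every $|h|\le cw$ can be reached, with curvature at most $C|h|/w^2$.
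\item[(c)] If $\vartheta$ is a multiple of a fixed odd bump, then $g_i=T_{-sb}$. Every $s\in[0,cw]$ can be reached, with squared curvature at most $Cs/w^3$.
\item[(d)] Take polar coordinates $(\varrho,\phi)$ about a point at distance one to the left or right of the strip, such that the sector $0<\phi<w$ runs across it. Map $(\varrho,\phi)$ to $\varrho\,\Gamma(\phi)$. Here $\Gamma$ is the unit-speed curve on the sphere with latitude $\beta=aw\chi(\phi/w)$, for a fixed bump $\chi$ on $(0,1)$. This map is isometric. The longitude of $\Gamma$ lags behind $\phi$ by the total amount
\[
s=\int_0^w\Bigl(1-\frac{\sqrt{1-\beta'^2}}{\cos\beta}\Bigr)\md\phi=\frac{a^2w}2\int_0^1(\chi'^2-w^2\chi^2)+O(a^4w).
\]
So $g_i$ is a horizontal rotation about the apex, whose sense depends on the side chosen. Every angle $s\in[0,cw]$ can be reached, with squared curvature at most $Cs/w^3$.
\end{enumerate}

Choose $g_1$ and $g_2$ of type (a), with $b=e_2$ and $b=b_+$, so that $\nabla g_1\nabla g_2e_3=\nabla g\,e_3$. The first component of this equation determines the second angle, and the other components determine the first. Both angles are $O(\theta/\psi)$.

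By (N2), $g_2^{-1}g_1^{-1}g\in\cN(C\theta/\psi)$, and its linear part fixes $e_3$. So it consists of a vertical translation of size $O(\theta/\psi)$ and a horizontal rigid motion of size $O(\theta^2/\psi^2)$. Remove the vertical translation with $g_3$ of type (b), and the horizontal rotation with $g_4$ of type (d). What remains is a horizontal translation $T_v$ with $|v|\le C\theta^2/\psi^3$.

Since $r\ge C\theta^2/\psi^4$, we can write $v-re_2=-s_+b_+-s_-b_-$ with $s_\pm\in[0,r]$. Two moves of type (c) finish the construction. The hypotheses imply $\theta\le c\psi^{5/2}$, so all parameters lie in the permitted ranges. All squared curvatures are at most $C(\theta^2\psi^{-6}+r\psi^{-3})\le Cr\psi^{-3}$.
\end{proof}

\subsection{Flattening by slits}
In the next statement, $x_1$ and $x_2$ are positively oriented coordinates along the sides of a square $S$, with origin at its centre. The square need not be aligned with the lattice.

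\begin{prop}\label{prop:flat}
There is $\psi_*>0$ such that the following holds for $\psi<\psi_*$, $d\le1$ and $k\ge k_0(\psi,d)$. Let $S$ have side $d$. Let the deformation $y$ and the rigid motion $\rho$ satisfy
\begin{equation}\label{eq:flathyp}
F_k(y,3S)\le\psi^9d,\qquad\rho_S^{-1}\rho\in\cN_S\bigl(\sqrt{\psi^9d}\,\bigr).
\end{equation}
Put $r=\psi^3d^2$. Then there is a deformation $\tilde y$ of the atoms over $S$ such that
\[
\tilde y=y\ \text{ for }x_2\le-\psi d,\qquad\tilde y=\rho T_{-re_2}\ \text{ for }x_2\ge3\psi d,
\]
and $F_k(\tilde y,S\cap\{|x_2|\le4\psi d\})\le C\psi d$, however $\tilde y$ is extended.
\end{prop}
\begin{proof}
\emph{Step 1: a good line.} By the weak-type maximal inequality in the variable $x_2$, there is $t\in(-\psi d,\psi d)$ such that
\begin{equation}\label{eq:max}
F_k(y,3S\cap\{|x_2-t|\le s\})\le C\psi^8s\quad\text{for all }s>0 .
\end{equation}
Taking $s=\e$, we see that the cells meeting the line $x_2=t$ in $S$ are intact.

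Let $d_j=2^{-j}d$ for $0\le j\le j_*$, where $\e^{4/5}\le d_{j_*}<2\e^{4/5}$. Let $\mathcal I_j$ be the family of dyadic subintervals of $(-d/2,d/2)$ of length $d_j$. For $I\in\mathcal I_j$ consider the square $S_I=I\times(t-d_j/2,t+d_j/2)$, and put $F_I=F_k(y,2S_I)$. By \eqref{eq:max}, $\sum_{I\in\mathcal I_j}F_I\le C\psi^8d_j$. So Lemma \ref{lem:frame} applies to each $S_I$ and gives $\rho_I$ and $\theta_I$. The Cauchy--Schwarz inequality yields $\sum_{I\in\mathcal I_j}\sqrt{F_I}\le1$, and therefore
\begin{equation}\label{eq:sumtheta}
\sum_{I\in\mathcal I_j}\theta_I^2\le C\eta_j,\qquad\eta_j:=\psi^8d_j+\e^{1/5}.
\end{equation}
If $I'$ is one of the two halves of $I$, then $F_{I'}\le F_I$. Hence $\rho_{I'}^{-1}\rho_I\in\cN_{S_I}(C\theta_I)$.

\emph{Step 2: retractions.} Let $\psi_j=\psi/(j+1)^2$. Put $r_I=0$ for $I\in\mathcal I_{j_*}$. If $I\in\mathcal I_j$ has the halves $I'$ and $I''$, put
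\[
r_I=r_{I'}+r_{I''}+C_*\psi_j^{-4}d_j\theta_I^2,
\]
where $C_*$ is a large constant. By \eqref{eq:sumtheta},
\begin{equation}\label{eq:sumr}
\sum_{I\in\mathcal I_j}r_I\le C\sum_{i\ge j}\psi_i^{-4}d_i\eta_i\le C\psi_j^{-4}d_j\eta_j .
\end{equation}
Since $j_*\le C\log k$, this gives $r_I\le c\psi_{j+1}d_{j+1}$ for small $\psi$ and large $k$. For the interval $I_0\in\mathcal I_0$ it gives $r_{I_0}\le r/2$. Define $\tilde\rho_I=\rho_IT_{-r_Ie_2}$.

\emph{Step 3: the fingers.} Let $t_{j_*+1}=t$ and $t_j=t_{j+1}+\psi_jd_j$. Then $t_0\le t+2\psi d$. The rectangles
\[
P_I=I\times[t_{j+1},t_j],\qquad I\in\mathcal I_j,\quad 0\le j\le j_*,
\]
tile the part of $S$ between the heights $t$ and $t_0$. Their vertical sides are the \emph{slits}. These have total length at most $2d\sum_j\psi_j\le C\psi d$. For large $k$, all sides of all rectangles are much longer than $\e$.

Let $I'$ be a half of $I\in\mathcal I_j$. Then
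\[
\tilde\rho_{I'}^{-1}\tilde\rho_I=g\,T_{-(r_I-r_{I'})e_2},\qquad g=T_{r_{I'}e_2}\rho_{I'}^{-1}\rho_IT_{-r_{I'}e_2}.
\]
By (N1), $g\in\cN(C\theta_I)$ on the square that has the same base as $P_{I'}$. Moreover,
\[
C_*\psi_j^{-4}\theta_I^2\le(r_I-r_{I'})/d_{j+1}\le c\psi_{j+1}.
\]
After scaling, Lemma \ref{lem:joint} provides an isometry $u$ of $P_{I'}$ that equals $\tilde\rho_{I'}$ in the lowest eighth and $\tilde\rho_I$ in the highest eighth. It satisfies
\[
|P_{I'}|\sup_{P_{I'}}|\nabla^2u|^2\le C\psi_j^{-2}r_I/d_j .
\]

On $P_{I_0}$ we pass in the same way from $\tilde\rho_{I_0}$ to $\rho T_{-re_2}$. Here \eqref{eq:flathyp} and Lemma \ref{lem:frame} give $\theta^2\le C\eta_0$, and the scaled retraction lies in $[\psi^3d/2,\psi^3d]$. So Lemma \ref{lem:joint} applies, and the corresponding bound is $C\psi d$. Above the height $t_0$ we put $u=\rho T_{-re_2}$.

The two halves of each interval end in the same rigid motion, and their parent starts with that motion. Therefore $u$ is a $C^{1,1}$ isometry away from the slits. By \eqref{eq:sumr},
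\begin{equation}\label{eq:bend}
\sum_I|P_I|\sup_{P_I}|\nabla^2u|^2\le C\psi d+C\sum_{j\le j_*}\psi_j^{-6}\eta_j\le C\psi d
\end{equation}
for large $k$. Define $\tilde y(x,x_3)=u(x)+x_3\,\partial_1u(x)\times\partial_2u(x)$ for $x_2>t$, and $\tilde y=y$ for $x_2\le t$.

\emph{Step 4: the energy.} In the region $|x_2|\le4\psi d$, at most $Ck\psi d$ cells meet a slit or a lateral side of $S$. They contribute at most $C\psi d$ to $F_k$. The other cells above the line satisfy $D_c\le C\e\sup_c|\nabla^2u|$, so they are controlled by \eqref{eq:bend}. The cells below the line contribute at most $\psi^9d$.

It remains to treat the cells that meet the line over some $I\in\mathcal I_{j_*}$. On their upper atoms, $\tilde y=\rho_I$. Let $s_I$ be the sum of $D_c$ over these cells, computed for $y$. By \eqref{eq:max} and the Cauchy--Schwarz inequality,
\[
\sum_Is_I^2\le C\frac{d_{j_*}}\e\,\psi^8\e\le Cd_{j_*}.
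\]
Average over vertical segments as in the proof of Lemma \ref{lem:frame}. We find one that joins the line to a point of $S_I^*$ and along which $\sum D_c\le C\sqrt{F_I}$. Follow this segment and then the line. By \eqref{eq:nb} and \eqref{eq:frame}, $|y-\rho_I|\le Cd_{j_*}(\sqrt{F_I}+s_I)$ at all atoms of the cells in question. There are at most $Cd_{j_*}/\e$ such cells for each $I$. Their total contribution is at most
\[
C\Bigl(\frac{d_{j_*}}\e\Bigr)^3\sum_I(F_I+s_I^2)\le C\frac{d_{j_*}^4}{\e^3}\le C\e^{1/5}.\qedhere
\]
\end{proof}

\subsection{Transplanting a jump}
Let $y_k\to y$ with bounded energy, and let the energy measures converge weakly$^*$ to $\mu$. By Theorem \ref{thm:comp}, $\bar R_k\to R$ in measure. We call $x_0$ a \emph{regular jump point} with normal $n$ if the following conditions hold.
\begin{enumerate}
\item[(J1)] The functions $y$ and $R$ have approximate limits $y^\pm$ and $R^\pm$ at $x_0$ in the half-planes $\pm(x-x_0)\cdot n>0$.
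\item[(J2)] Either $y^+\ne y^-$, or $y^+=y^-$ and $(R^-)^\top R^+$ is a nontrivial rotation about $\tau$. The \emph{type} of $x_0$ is $g=T_{e_3}$ in the first case and $g=(R^-)^\top R^+$ in the second.
\item[(J3)] For every $\delta>0$, $\mu(\{x\in B_s(x_0);\ |(x-x_0)\cdot n|\ge\delta s\})=o(s)$ as $s\to0$.
\end{enumerate}
Let $1/\psi$ be a large integer. We work with the thin boxes
\[
\square_\lambda(x_0)=\{x;\ |(x-x_0)\cdot\tau|\le\lambda/2,\ |(x-x_0)\cdot n|\le6\psi\lambda\}.
\]

\begin{prop}\label{prop:glue}
Let $x_0$ and $\hat x_0$ be regular jump points of two sequences $(y_k)$ and $(v_k)$, with the same normal and the same type. Let $\hat\mu$ be the limit measure of $(v_k)$. If $\lambda$ is small, then for large $k$ there are deformations $w_k$ that agree with $y_k$ outside the $2\e$-neighbourhood of $\square_\lambda(x_0)$ and satisfy, for all $A$,
\[
E_k(w_k,A)\le E_k(y_k,A\setminus\square_\lambda(x_0))+(1+\psi)\hat\mu(\square_\lambda(\hat x_0))+C\psi\lambda .
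\]
The threshold for $\lambda$ depends only on $\psi$, on the type, on the size of the jump at $\hat x_0$, and on the rates in \textup{(J3)}.
\end{prop}
\begin{proof}
After translating by lattice vectors we may assume that $x_0=\hat x_0=0$. Use the coordinates $x_1=x\cdot\tau$ and $x_2=x\cdot n$. Put $d=\psi\lambda$, $r=\psi^3d^2$ and $\rho^\pm(x)=y^\pm+R^\pm x$. Define $\hat\rho^\pm$ in the same way for $(v_k)$.

\emph{Step 1: the rigid motions near the jump.} Let $S\subset\square_\lambda(0)$ be a square of side $d$, parallel to the box, with centre on $x_2=\pm2d$ or $x_2=\pm4d$. We claim that there are numbers $\sigma_\lambda\to0$ such that, for large $k$,
\begin{equation}\label{eq:trace}
F_k(y_k,3S)\le\sigma_\lambda d,\qquad\rho_S^{-1}\rho^\pm\in\cN_S\bigl(\sqrt{\sigma_\lambda d}\,\bigr).
\end{equation}
The first assertion follows from (J3).

For the second, consider the upper side. Let $S_0$ be the square of side $d$ centred at $(0,2d)$. Let $S_i$ be its image under the dilation by $0.9^i$ about the origin. We can join $S$ to $S_0$ by $O(1/\psi)$ squares of side $d$ with centres in $x_2\ge2d$. In the resulting chain, consecutive squares overlap as required in Lemma \ref{lem:frame}. By (J3), for each $i$ and large $k$ we have $\theta_{S_i}^2\le0.9^i\,o(d)$, where $o(d)$ refers to $\lambda\to0$ and is uniform in $i$. The squares of the initial chain satisfy $\theta^2=o(d)$.

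The numbers $0.9^{i/2}$ are summable. So (N1) and (N2) give $\rho_S^{-1}\rho_{S_i}\in\cN_S(o(\sqrt d))$, uniformly in $i$. By (J1) and \eqref{eq:frame}, $\rho_{S_i}$ is as close to $\rho^+$ as we wish if first $i$ and then $k$ are large. This proves \eqref{eq:trace}. The same holds for $v_k$ and $\hat\rho^\pm$.

\emph{Step 2: flattening.} Cover each of the lines $x_2=\pm2d$ within the box by $1/\psi$ squares. Apply Proposition \ref{prop:flat} to $v_k$ in each of them, with the fingers pointing away from the jump. We obtain $\tilde v_k$, which equals $v_k$ for $|x_2|\le2d-\psi d$ and satisfies
\[
\tilde v_k=\hat\rho^\pm T_{\mp rn}\quad\text{for }\pm x_2\ge2d+3\psi d .
\]
Do the same for $y_k$ along $x_2=\pm4d$, with the fingers pointing towards the jump and with the rigid motions $\rho^\pm T_{h^\pm e_3}$. By \eqref{eq:trace} this is allowed whenever $h^\pm=O(r)$ and $\lambda$ is small, because $r/d=o(\sqrt d)$. We obtain $\tilde y_k$, which equals $y_k$ for $|x_2|\ge4d+\psi d$ and satisfies
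\[
\tilde y_k=\rho^\pm T_{\pm rn+h^\pm e_3}\quad\text{for }0<\pm x_2\le4d-3\psi d .
\]
The four modified bands have total $F_k$-energy at most $C\psi^{-1}\psi d=C\psi\lambda$. We now move $\tilde v_k$ so that it matches $\tilde y_k$ near $x_2=\pm3d$.

\emph{Step 3: folds.} By (W1) we may assume that $\hat\rho^\pm=\rho^\pm$. The vector
\[
b=2r\,\frac{R^+n-R^-n}{1-R^+n\cdot R^-n}
\]
is orthogonal to $R^+\tau=R^-\tau$, and $b\cdot R^\pm n=\pm2r$. Hence $b=R^\pm(\pm2rn+h^\pm e_3)$ for some $h^\pm=O(r)$. With these values of $h^\pm$, the deformation $\tilde v_k+b$ matches $\tilde y_k$ on both sides.

\emph{Step 4: cracks.} Take $h^-=0$ and $h^+\in[0,\sqrt\e\,]$. Let $g^\pm$ be the rigid motions with
\[
g^\pm\hat\rho^\pm T_{\mp rn}=\rho^\pm T_{\pm rn+h^\pm e_3}.
\]
Let $M$ be a large constant for which (W5) holds with $\delta=c\psi$. Consider the planes orthogonal to the segment $[\hat\rho^-(0),\hat\rho^+(0)]$ that meet its middle third. By averaging, there is one such that at most
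\[
\frac{CM\lambda^2k}{|\hat\rho^+(0)-\hat\rho^-(0)|}\le\psi\lambda k
\]
cells in the box have an atom that $\tilde v_k$ maps to within $M\e$ of the plane. Call these cells exceptional.

Apply $g^-$ to the atoms mapped to one side of the plane, and $g^+$ to those mapped to the other side. For small $\lambda$, the two rigid margins of $\tilde v_k$ lie on the correct sides, so the result matches $\tilde y_k$.

A non-exceptional cell is affected only if it has atoms on both sides. Such a cell is broken, so there are at most $Ck(\hat\mu(\square_\lambda(0))+\psi\lambda)$ of them. For a given pair of atoms on opposite sides, the values of $h^+$ that bring them within $M\e$ of each other form a set of length at most $2M\e$. So we can choose $h^+$ such that this happens in only $O(\sqrt k)$ of these cells, which we also call exceptional. By (W5), the energy of the others grows by at most $\psi(\hat\mu(\square_\lambda(0))+\psi\lambda)$ in total. The $F_k$-energy of the modified bands remains at most $C\psi\lambda$.

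\emph{Step 5: assembling.} Within the box, let $w_k$ be the moved $\tilde v_k$ for $|x_2|\le3d$, and $\tilde y_k$ for $|x_2|>3d$. Outside the box let $w_k=y_k$. The cells inherited from $v_k$, other than the exceptional ones, have energy at most $(1+\psi)\hat\mu(\square_\lambda(0))+C\psi\lambda$.

Every other cell that meets the box is rigid, is exceptional, lies in one of the four bands, meets a lateral side, or is inherited from $y_k$ in the region $|x_2|\ge4d$. The lateral sides have length $12\psi\lambda$, and the last class is controlled by (J3). So these cells have total $F_k$-energy at most $C\psi\lambda$. Dissolve the broken ones among them.
\end{proof}

\section{Proof of the lower bound}

Let $K$ be admissible, and let $y_k\to y$ with bounded energy along a subsequence of $K$. Then $y\in\cA$. We may assume that the energy measures converge weakly$^*$ in $\omega$ to some $\mu$. We prove the local estimate
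\begin{equation}\label{eq:local}
\mu\ge\tfrac12Q^{\rm rel}(\II)\,\Le+\ph\,\Ha\mres J,
\end{equation}
where $\ph$ is evaluated at the type and the normal of the jump. It implies Theorem \ref{thm:main}(i). The two measures on the right are mutually singular, so we can treat them separately.

\subsection{First step: the elastic part}
On a sound cell, (W1) and (W2) give
\[
W^{(k)}(\vec y_c)\ge\tfrac12\e^2Q(G_k)-o(1)\e^2|G_k|^2,
\]
uniformly, because $\e|G_k|\le\sqrt\e$. Weak lower semicontinuity yields $\mu\ge\frac12Q(G)\Le$, where $G=G_{\II}+Bz'+a$ is the limit from Theorem \ref{thm:comp}.

For $\beta\in\R^2$, the map $z\mapsto(\beta\cdot z')e_3-z_3\beta$ is an infinitesimal rotation. So, after changing $a$, we may assume that the third row of $B$ vanishes. By (W4), $Q$ is invariant under the involution $G\mapsto PG(P\,\cdot)$. The term $Bz'$ is even under this involution, and $G_{\II}$ is odd. Even and odd elements are $Q$-orthogonal. Hence
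\[
Q(G)\ge Q(G_{\II}+a_{\rm odd})\ge Q^{\rm rel}(\II).
\]

\subsection{Second step: blow-up}\label{sec:blow}
Write $\mu=f\,\Ha\mres J+\mu_{\rm s}$, where $\mu_{\rm s}$ is singular with respect to $\Ha\mres J$. The set $J$ is rectifiable. So for $\Ha$-almost every $x_0\in J$, the measures $s^{-1}\mu(x_0+s\,\cdot)$ converge to $f(x_0)\Ha\mres\R\tau$ as $s\to0$. Together with \eqref{eq:had}, this shows that almost every $x_0\in J$ is a regular jump point, and that
\[
\mu(\square_\lambda(x_0))/\lambda\to f(x_0).
\]
Fix such a point, of type $g$ and with normal $n$.

\subsection{Third step: comparison with the cell formula}
Let $u_k$ be the identity on the atoms with $x\cdot n<0$, and $g$ on the others. Dissolve its broken cells in $B_2$. Along a further subsequence, its energy measures converge to a measure bounded by $C\Ha\mres\R\tau$. All points of this line in $B_1$ are regular jump points of type $g$, and the measure in (J3) vanishes for them.

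Place at most $2/\lambda$ disjoint boxes of length $\lambda$ along the diameter of $B_1$, so that they cover all of it except for a length $C(\psi+\lambda)$. By Proposition \ref{prop:glue}, we can transplant the jump of $(y_k)$ at $x_0$ into each of these boxes. The resulting $w_k$ agrees with $u_k$ for $|x\cdot n|\ge7\psi\lambda$, and
\[
\limsup_kE_k(w_k,B_1)\le2(1+\psi)\frac{\mu(\square_\lambda(x_0))}\lambda+C(\psi+\lambda).
\]
Letting $\lambda\to0$, we extract a diagonal sequence that converges to $y_{g,n}$. By \eqref{eq:cell}, $\ph(g,n)\le(1+\psi)f(x_0)+C\psi$. Since $\psi$ is arbitrarily small, \eqref{eq:local} follows.\qed

\section{Proof of the upper bound}

\subsection{Analysis of the cell formula}
\begin{lemma}\label{lem:opt}
Let $K$ be admissible. Let $v_k\to y_{g,n}$ satisfy $E_k(v_k,B_1)\to2\ph(g,n)$ along $K$. Then the energy measures of $v_k$ converge weakly$^*$ in $B_1$ to $\ph(g,n)\Ha\mres\R\tau$. In particular, the origin is a regular jump point of type $g$.
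\end{lemma}
\begin{proof}
Every limit point has mass at most $2\ph(g,n)$. By \eqref{eq:local}, it dominates the stated measure, which has exactly this mass.
\end{proof}

\subsection{Discretization of a limit state}
\begin{lemma}\label{lem:sample}
Let $y\in\cA$ and $a\in C_c^\infty(\omega;(\R^3)^H)$. There are $y_k\to y$ with bounded energy such that every weak$^*$ limit point $\mu$ in $\R^2$ of the energy measures satisfies
\[
\mu\le\tfrac12Q(G_{\II}+a)\,\Le\mres\omega+f\,\Ha\mres J
\]
for some $f\in L^1(J;\Ha)$.
\end{lemma}
\begin{proof}
For $t\in(0,1)^2$, $x\in\e\Z^2$ and $s\in H$ set
\[
y_k^t(x,\e s)=y(x+\e t)+\e s\,\nu(x+\e t)+\e^2R(x+\e t)a(x,s).
\]
We consider only cells with centres in $\omega_k$, for which this is defined. By the slicing theorem \cite[Section~3.11]{AFP}, for almost every $t$ the functions $y$ and $R$ are absolutely continuous off $J$ on the lines of the shifted grid.

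Say that $c$ is \emph{cut} by $J'\subset J$ if $\partial c+\e t$ meets $J'$. Projecting $J'$ onto the coordinate axes shows that the number of such cells has mean at most $Ck\Ha(J')$ with respect to $t$.

Let $c$ be a cell that is not cut by $J$, and let $x_*$ be the lower left corner of $c+\e t$. Integrate along the sides and use \eqref{eq:gauss}. Up to a translation we obtain $R(x_*)^\top\vec y_c(z)=z+\e G_c(z)$, where
\[
|G_c-\tilde G(x_*)|\le Ck\int_{\partial c+\e t}\bigl(|\nabla R-\nabla R(x_*)|+\e|\nabla R|\bigr)\md\Ha+C\e .
\]
Here $\tilde G(z)=\frac12(\II\zeta\cdot\zeta)e_3-z_3\II\zeta+a(z_3)$, with $\zeta=z'+(\frac12,\frac12)$. It differs from $G_{\II}+a$ by an infinitesimal rigid motion.

Translations are continuous in $L^2$. Hence the function that equals $G_c$ on uncut cells, and zero elsewhere, converges to $\tilde G$ in $L^2(\omega)$ in the mean over $t$. Likewise $y_k^t\to y$ in the mean.

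Choose compact sets $J_i\subset J$, $i\ge0$, each contained in finitely many $C^1$ arcs, with $J_0=\emptyset$ and $\Ha(J\setminus J_i)\le4^{-i}\Ha(J)$. By Chebyshev's inequality we can select $t_k$ so that both convergences hold and
\begin{equation}\label{eq:cut}
\sup_k\sum_i2^i\e\,\#\{\text{cells cut by }J\setminus J_i\}<\infty .
\end{equation}
Let $y_k$ be $y_k^{t_k}$ with its broken cells dissolved.

The strains converge strongly in $L^2$. So the uncut cells with $|G_c|>k^{1/4}$ have vanishing total $F_k$-energy. By (W2), the other uncut cells contribute $\frac12Q(\tilde G)\Le$ in the limit.

Each cut cell contributes at most $C\e$, including its effect on its neighbours. In the limit, the cells cut by $J_i$ give a measure bounded by a multiple of $\Ha\mres J_i$. By \eqref{eq:cut}, the other cut cells give a measure of mass $O(2^{-i})$. This holds for every $i$, so the limit contribution of the cut cells is absolutely continuous with respect to $\Ha\mres J$.
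\end{proof}

\subsection{Construction of recovery sequences}
\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $y\in\cA$ and $\eta>0$. It suffices to find, along a further subsequence of any given subsequence of $K$, deformations within distance $\eta$ of $y$ whose energies have upper limit at most $E_{\lim}(y)+C\eta$. Distances refer to a metric for convergence in measure.

Choose $a$ with $\int Q(G_{\II}+a)\le\int Q^{\rm rel}(\II)+\eta$, and let $y_k$ be given by Lemma \ref{lem:sample}. Pass to a subsequence along which the energy measures converge. As in Section \ref{sec:blow}, almost every $x_0\in J$ is a regular jump point.

Fix $\psi$. For such an $x_0$, take an optimal sequence $(v_k)$ in \eqref{eq:cell} for its type and normal. By Lemma \ref{lem:opt}, Proposition \ref{prop:glue} applies with $\hat\mu(\square_\lambda(0))=\lambda\ph(x_0)$ for all small $\lambda$. For almost every $x_0$, and for all but countably many small $\lambda$, we also have
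\[
\lambda\ph(x_0)\le\int_{J\cap\square_\lambda(x_0)}\ph\md\Ha+\psi\lambda,\qquad\lambda\le2\Ha(J\cap\square_\lambda(x_0)),\qquad\Ha(J\cap\partial\square_\lambda(x_0))=0 .
\]

These boxes are convex and have a fixed aspect ratio. By Morse's covering theorem \cite[Theorem~1.147]{FL}, countably many disjoint ones cover $\Ha$-almost all of $J$. We may require that they lie in $\omega$ and are as small as we like. Keep finitely many of them, such that the integral of $f$ over the uncovered part of $J$ is at most $\eta$.

Apply Proposition \ref{prop:glue} in each of these boxes. The resulting deformations satisfy
\[
\limsup_k\cE_k(w_k)\le\frac12\int_\omega Q^{\rm rel}(\II)\md x+2\eta+(1+\psi)\int_J\ph\md\Ha+C\psi\Ha(J).
\]
They differ from $y_k$ only near the boxes, whose total area is at most $C\Ha(J)\max\lambda$. Choosing first $\psi$ and then the boxes small finishes the proof.
\end{proof}

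\section{Examples}

\begin{example}[Mass-spring models]\label{ex:spring}
Let $V(r)$ be a positive multiple of $(r-1)^2$ or of the Lennard-Jones potential $r^{-12}-2r^{-6}+1$. Join nearest neighbours by springs with $\kappa=\kappa_1$, and next-to-nearest neighbours by springs with $\kappa=\kappa_2$, where $\kappa_1,\kappa_2>0$. A spring with stretch ratio $r\ge1$ has energy $\min\{V(r),\kappa/k\}$. For $r<1$ the energy is either $V(r)$ or its truncation at a level of order $1/k$.

As in \cite[Section~7]{SZ}, we add a frame-indifferent penalty of order $1/k$ for each lattice cube that is close to a reflected copy of itself. We share the energy of each spring equally among the cells that contain it.

Condition (W3) follows from the rigidity of a cube with its edges and face diagonals; see \cite{S06,SZ}. Conditions (W5) and (W6) hold because a long spring has the constant energy $\kappa/k$. The other conditions are immediate.
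\end{example}

\begin{example}[A reinforced middle layer]\label{ex:layer}
Let $m$ be even. Let $D^{\rm mid}(p)$ be the distance of the four atoms with $z_3=0$ from the rigid copies of the unit square. For $\kappa>0$ and $\gamma\ge0$ put
\[
W^{(k)}(p)=\min\{D(p)^2,\kappa/k\}+\min\{D^{\rm mid}(p)^2,\gamma/k\}.
\]
This energy is bounded by $C/k$ and satisfies (W1)--(W6). For $\gamma=0$ it is an analogue of the highly brittle model in \cite[Section~7]{SZ}.
\end{example}

\section{Explicit calculation of crack and fold energies}

\begin{prop}\label{prop:spring}
In Example \ref{ex:spring}, for every $K$,
\[
\ph_{\rm cr}(n)=\bigl((m+1)\kappa_1+2m\kappa_2\bigr)|n|_1+(m+1)\kappa_2\bigl(|n_1+n_2|+|n_1-n_2|\bigr).
\]
\end{prop}
\begin{proof}
The model jump gives the upper bound. For the lower bound we use chains of springs, as in \cite[Section~8]{SZ}.

Over each lattice line of direction $e_1$ or $e_2$ lie $m+1$ straight chains of the first kind and $2m$ zigzag chains of the second kind. Over each diagonal lattice line lie $m+1$ chains of the second kind. These chains have no spring in common. The number of lines of direction $\xi$ that cross the diameter is $2k|\xi\cdot n|+O(1)$.

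Let $v_k$ converge to the model crack with bounded energy, and fix a small $\delta>0$. All but $o(k)+O(\delta k)$ of the crossing chains contain two atoms, at most $\delta k$ springs apart, whose images have distance at least $1/2$. One of the springs between them is stretched by a factor $c/\delta$. So it has energy $\kappa_1/k$ or $\kappa_2/k$. Summing over the chains and letting $\delta\to0$ gives the claim.
\end{proof}

\begin{thm}\label{thm:explicit}
In Example \ref{ex:layer}, let $0\le\gamma\le\kappa/30$. Then $K=\N$ is admissible, $\ph_{\rm cr}(n)=(\kappa+\gamma)|n|_1$, and
\[
\ph_{\rm fold}(g,n)=\begin{cases}(\kappa+\gamma)|n|_1-\gamma/|\xi|&\text{if $\tau$ is parallel to a primitive vector $\xi\in\Z^2$},\\(\kappa+\gamma)|n|_1&\text{otherwise}.\end{cases}
\]
\end{thm}
\begin{proof}
\emph{Step 1: the upper bound.} Put $N=2k|n|_1$. Apply the identity to the atoms with $x\cdot n\le0$, and $g$ to the others. Then $N+o(k)$ cells in $B_1$ contain atoms of both kinds, and each costs at most $(\kappa+\gamma)\e$.

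For a fold in a rational direction, $2k/|\xi|+O(1)$ of these cells lie in $\{x\cdot n\ge0\}$. The rotation $g$ fixes the fold line, so it maps all four middle atoms of such a cell to their actual positions. Each of these cells therefore saves $\gamma\e$. This proves the upper bounds along the whole sequence.

\emph{Step 2: counting broken cells.} Let $v_k\to y_{g,n}$ with bounded energy, where $g$ is a rotation. By symmetry we may assume $n_1,n_2\ge0$. Write $R^-=I$ and $R^+=g$, and fix a small $\delta>0$.

We work in a rectangle $\Sigma\subset B_1$ around the diameter, of width comparable to $\delta_1$ and of length $2-O(\delta_1)$. Below, $o(k)$ denotes terms that are negligible when first $k\to\infty$ and then $\delta_1\to0$. Let $\cB_0$ consist of the cells in $\Sigma$ with $D_c^2>\kappa\e$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sumD}
\sum_{c\subset\Sigma,\ c\notin\cB_0}D_c\le Ck\sqrt{\delta_1}=o(k).
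\end{equation}
By Fubini's theorem we can adjust the width so that all but $o(k)$ cells along the long sides of $\Sigma$ have $D_c^2\le\kappa\e$ and $|R_c-R^\pm|<\delta/2$.

For $s\in(\delta,2\delta)$, let $A^\pm$ be the set of cells outside $\cB_0$ with $|R_ce_3-R^\pm e_3|<s$. Cells that touch share a vertical column of atoms, so their vectors $R_ce_3$ differ by at most $C(D_c+D_{\tilde c})$. Since $ge_3\ne e_3$, no cell of $A^-$ touches a cell of $A^+$.

Let $\cB$ consist of $\cB_0$ and all cells outside $A^-\cup A^+$ that touch a cell of $A^-\cup A^+$. Averaging over $s$ and using \eqref{eq:sumD}, we can achieve $\#(\cB\setminus\cB_0)=o(k)$.

For $c\in\cB$, \emph{mark} its left or lower side if the neighbour across that side is in $A^-$. Mark its right or upper side if the neighbour across it is in $A^+$. Call a side \emph{reversed} if the corresponding condition holds with $A^-$ and $A^+$ interchanged. Let $w(c)$ be the number of marked sides minus the number of reversed sides. Summing telescopically along the rows and columns of cells gives
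\[
\sum_{c\in\cB}w(c)=2N+o(k).
\]
The left and upper sides cannot both be marked, because the two neighbours would touch. The same holds for the lower and right sides. Thus there are at most two marks, and $w\le2$. If $X$ is the number of cells in $\cB$ with $w\le1$, we conclude that
\begin{equation}\label{eq:count}
\#\cB\ge N+X/2-o(k).
\end{equation}
This proves the lower bound for folds along a coordinate axis, where the claimed value is $\kappa$.

For a crack, repeat the argument with the displacement of the cell's barycentre in place of $R_ce_3$. It applies both to the cells and to their middle squares. This gives $\ph_{\rm cr}\ge(\kappa+\gamma)|n|_1$.

\emph{Step 3: chains.} It remains to treat folds with $n_1,n_2>0$. Call $c\in\cB$ \emph{regular} if $w(c)=2$ and the two neighbours across its marked sides have rotations within $\delta$ of the respective $R^\pm$.

From such a neighbour, follow the row or column away from $c$ for as long as it stays in $A^\pm$. We reach either a reversed side or the boundary of $\Sigma$. Each reversed side is reached at most once, and it belongs to a cell with $w\le1$. If we reach the boundary, then \eqref{eq:nb} and \eqref{eq:sumD} give the required bound on the rotation, except in $o(k)$ rows and columns. So at most $5X+o(k)$ cells of $\cB$ are not regular.

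A regular cell has two unmarked sides: one is its left or upper side, and the other is its right or lower side. The neighbours across these sides belong to $\cB$. Indeed, they touch a cell of $A^-\cup A^+$. They cannot lie in $A^-\cup A^+$, since $A^-$ and $A^+$ do not touch and there are no reversed sides.

The regular cells therefore form disjoint chains that move rightwards and downwards. Each chain ends next to a non-regular cell of $\cB$ or at the boundary. So there are at most $10X+o(k)$ chains.

The marked sides of a chain form two lattice paths $\pi^-$ and $\pi^+$. The first passes through the lower left vertices of its cells, and the second through their upper right vertices. For each edge $[x,x+\e e]$ of $\pi^\pm$, the middle atoms satisfy
\begin{equation}\label{eq:edge}
k\bigl(v_k(x+\e e)-v_k(x)\bigr)=R^\pm e+O(\delta).
\end{equation}

\emph{Step 4: cells that save energy.} Call a regular cell \emph{cheap} if $(D_c^{\rm mid})^2\le\gamma\e$. Its marked sides cannot be opposite, by \eqref{eq:edge} and because $ge_i\ne e_i$ for $i=1,2$. So they are adjacent and lie on the same path $\pi^\pm$. The middle square is almost rigid, so \eqref{eq:edge}, with the same sign, holds on all four of its sides. The vertex $p$ opposite to the marked corner lies on the other path.

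Let $l_0=|\xi_1|+|\xi_2|$ in the rational case, and let $l_0$ be any positive integer otherwise. Suppose that two cheap cells of one chain are $l<l_0$ steps apart, and let $p$ and $\tilde p$ be their vertices. The lattice vector $\zeta=k(\tilde p-p)$ satisfies $|\zeta_1-\zeta_2|=l$ and $|\zeta|\le l_0+2$. Summing \eqref{eq:edge} along both paths gives $|g\zeta-\zeta|\le Cl_0\delta$.

If $\delta$ is small in terms of $g$ and $l_0$, this forces $\zeta$ to be parallel to $\tau$. That is impossible in the irrational case. In the rational case it makes $l$ a positive multiple of $l_0$, which is also impossible. Hence a chain of $q$ cells contains at most $1+q/l_0$ cheap ones.

With \eqref{eq:count} we obtain
\[
kE_k(v_k,B_1)\ge\kappa\Bigl(N+\frac X2\Bigr)+\gamma\Bigl(1-\frac1{l_0}\Bigr)N-15\gamma X-o(k).
\]
The terms containing $X$ have a nonnegative sum, because $\gamma\le\kappa/30$. In the rational case $|n|_1/l_0=1/|\xi|$, and in the irrational case we let $l_0\to\infty$. The lower bounds match those of Step 1, so $\N$ is admissible.
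\end{proof}

\begin{rem}
For $\gamma>0$, the fold energy is discontinuous at every rational direction. It also lacks the convexity in $n$ that lower semicontinuity usually imposes on surface densities. Nevertheless $E_{\lim}$ is lower semicontinuous, being a $\Gamma$-limit. The explanation is \eqref{eq:had}: the direction of a fold is determined by the rotations on its two sides. So, unlike a crack, a fold cannot be replaced by a fine zigzag at no further cost.
\end{rem}

\section{Discussion}

One question about the general theory remains open. For rods, Schmidt and Zeman avoid subsequences by assuming that $kW^{(k)}$ is nondecreasing and by localizing the crack on the atomic scale. We do not know whether this assumption makes $\N$ admissible for plates, because an optimal fold might use structures on intermediate scales. In Example \ref{ex:spring}, only the fold energy could depend on the subsequence, by Proposition \ref{prop:spring}.

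It would be useful to compute that fold energy, at least numerically. Theorem \ref{thm:explicit} suggests that it depends on the arithmetic of the direction. Other natural extensions are plates without the symmetry (W4), where bending couples to in-plane strain, and models that forbid the interpenetration of distant parts of the plate.

\end{document}
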